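# Integral functionals of a monotone frontier when the density is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the volume, and of other integral functionals, of a $d$-dimensional support bounded by a monotone frontier. For uniform data the optimal rate is $n^{-(d+1)/(2d)}$. We determine the minimax rate when the density is unknown and $s$-Hölder, for every $s\ge1$ and for part of the range $s<1$. It is the slower of the uniform rate and $n^{-\tau}$, where $\tau=(s+1)(2d+1)/\{d(d+2s+2)\}$. The estimators rest on the extreme value reduction of Daouia, Florens and Simar and require no smoothness of the frontier. The same exponent gives the exact minimax rate for mean efficiency. For concave frontiers we locate the critical smoothness up to $O(1/d)$.

## 1. Introduction

Many questions in production theory and set estimation concern a single number attached to a boundary, such as the volume of the set of feasible plans or the average distance of firms from best practice. Envelopment estimators lie inside the true set, so plug-in estimates of these numbers are biased. The bias can be removed when the density of the data is known. This paper determines how much is lost when it is not.

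Formally, let $d=p+1\ge2$, $L\ge4$ and $D=[0,1]^p\times[0,L]$. We observe independent copies $Z_1,\dots,Z_n$ of an input–output pair $Z=(X,Y)$ with density $f1_T$, where
$$T=\{(x,y)\in D: y\le\varphi(x)\}.$$
The frontier $\varphi:[0,1]^p\to[1,L]$ is non-decreasing in each coordinate (free disposability) and is otherwise arbitrary. The function $f$ is at least $1/L$ on $D$ and belongs to $\mathcal H^s(L)$. This means that its derivatives of order less than $s$ are bounded by $L$, and that those of order $\lceil s\rceil-1$ are Hölder with exponent $s+1-\lceil s\rceil$ and constant $L$. Let $\mathcal P_s$ be the class of these distributions. The targets are
$$I=\int_Tw(z)\,dz\qquad\text{and}\qquad\mu=E\,\psi(Z,\varphi(X)),$$
where $w$ is a known Lipschitz function and $\psi(z,t)$ is a known $C^\infty$ function on $D\times[1,L]$.

For uniform data, the estimation of $I$ is well understood. Korostelev and Tsybakov [10] and Gayraud [7] treated Hölder boundaries, with the rate $n^{-(d+1)/(2d)}$ in the Lipschitz case. Reiß and Selk [12] obtained efficient unbiased estimators for Hölder and monotone curves. Baldin and Reiß [2] and Arias-Castro *et al.* [1] obtained the rate $n^{-(d+3)/(2d+2)}$ for convex and for smooth sets. Last and Molchanov [11] allow a general intensity, but it must be known on the hull of the data, and they describe their estimator as an oracle. A natural remedy is to plug in an estimate of a very smooth density; to our recollection this already appears in [7]. We know of no published result giving the optimal rate as a function of $s$.

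For $\mu$, the benchmark is the work of Kneip *et al.* [9], who assume a differentiable density and a smooth frontier. Their bias-corrected mean of free disposal hull (FDH, see [6]) scores obeys a root-$n$ central limit theorem for $d\le3$. In higher dimensions their limit theorem has rate $n^{-1/d}$. Later refinements [15, 16] improve finite-sample coverage but keep these rates.

Our starting point is an idea of Daouia *et al.* [5], who estimate $\varphi(x)$ at a point. They condition on dominance rather than on $X=x$, which turns the sample into copies of the scalar variable $Y1(X\le x)$. Its endpoint is $\varphi(x)$, and its tail index is $d$ when the density jumps at a regular frontier point. A few order statistics can then be combined to extrapolate to the endpoint. We also run this reduction in the opposite direction. The distance from a feasible point $z$ to an observation that it dominates has endpoint $0$, tail index $d$ and tail constant $f(z)$, however rough the frontier is.

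This leads to three results. First, we find the minimax rate for $I$ and show that the uniform rate is attainable exactly when $s\ge(d-1)/2$. Second, we find the minimax rate for $\mu$ and, for $d\ge4$, the exact smoothness needed for root-$n$ estimation. Third, we give upper and lower bounds for concave frontiers.

Several tools are borrowed. Sample splitting around an inner estimate comes from [7, 10], and weighted nearest-neighbour distances are used in [4]. Bandwidths below the interpoint spacing, with a hyperbolic truncation of products, come from Robins *et al.* [13]. Priors with matched first moments are used in [14].

Section 2 states the results, Section 3 tabulates the rates and Section 4 concludes. Proofs are in the Appendix.

## 2. The main results

Below, $C$ and $c$ are positive constants depending only on $d,s,L,w,\psi$, and $|\cdot|$ denotes volume. We write $\psi'=\partial\psi/\partial t$ and
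$$\tau=\frac{(s+1)(2d+1)}{d(d+2s+2)},\qquad\tau_0=\frac{d+1}{2d}.$$
Note that $\tau\ge\tau_0$ if and only if $s\ge(d-1)/2$. The matching upper bounds require
$$2s^2+(d+4)s>d-1,\tag{2.1}$$
which holds whenever $s\ge1$ or $s\ge(d-1)/2$.

### 2.1. Construction of the estimators

In the construction and in the proofs of the upper bounds, we replace $s$ by $\min\{s,(d-1)/2\}$. Put
$$\gamma=\frac{d-1-2s}{d+2+2s}\in[0,1).$$
Condition (2.1) says that $s>\gamma$. We may therefore fix an integer $m\ge1$ with $s(1-\gamma/m)\ge\gamma$.

Split the sample into halves. From the second half take seven disjoint blocks, numbered $0,\dots,6$, whose sizes are independent Poisson variables with mean $\nu=n/20$. If the blocks do not fit, set $\hat\varphi=1$ and $\hat g=0$ below.

Block 0 gives the FDH estimator $\hat\varphi(x)=1\vee\max_iY_i1(X_i\le x)$. Let $\hat T$ be the part of $D$ on or below its graph, and let $A=T\setminus\hat T$. By Fubini's theorem,
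$$I=\int_{\hat T}w+\int_AW,\qquad\mu=E\{\psi(Z,Y\vee\hat\varphi(X))\mid\hat\varphi\}+\int_AW.\tag{2.2}$$
Here $W=w$ in the first case, and $W(x,t)=\int_0^t\psi'(x,y,t)f(x,y)\,dy$ in the second. Since $\int_AW=E\{1_A(Z)W(Z)/f(Z)\mid\hat\varphi\}$, it remains to estimate $W/f$ at the observations lying above $\hat\varphi$.

Consider first $z=(x,y)$ with $x\in[0,\frac12)^p$ and $y\ge1$. Put $N=\nu$ and $h=N^{-1/d}$. Define the scalar variable
$$R^z=\|Z-z\|_\infty\ \text{ if }X\ge x\text{ and }Y\le y,\qquad R^z=\infty\ \text{ otherwise}.$$
For $z\in T$ and $t\le\frac12$, free disposability places the whole cube $\{R^z\le t\}$ inside $T$. With $\bar u=(u_1,\dots,u_p,-u_d)$, its mass is
$$F_z(t)=t^d\ell_z(t),\qquad\ell_z(t)=\int_{[0,1]^d}f(z+t\bar u)\,du.\tag{2.3}$$

Let $a_k=(-1)^{k-1}\binom dk$, so that $\sum_{k=1}^da_k=1$ and $\sum_{k=1}^da_kk^j=0$ for $1\le j<d$. Let $c_1,\dots,c_d$ solve
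$$\sum_{k=1}^dc_k\frac{\Gamma(k+1+j/d)}{\Gamma(k)}=1(j=0),\qquad j=0,\dots,d-1.\tag{2.4}$$
This system is solvable because $\Gamma(k+a)/\Gamma(1+a)$ is a polynomial in $a$ of degree exactly $k-1$.

Given a block, with order statistics $R^z_{(1)}\le R^z_{(2)}\le\cdots$, we estimate $1/f$, $f$ and $W$ by
$$\hat q(z)=N\sum_{k=1}^dc_k\big(R^z_{(k)}\wedge\tfrac12\big)^d,\qquad\hat f_b(z)=\sum_{k=1}^d\frac{a_k\,\#\{i:R_i^z\le kb\}}{N(kb)^d},$$
$$\hat W_b(x,t)=\sum_{k=1}^d\frac{a_k}{N(kb)^p}\sum_i\psi'(x,Y_i,t)\,1\big(Y_i\le t,\ X_i\in x+[0,kb]^p\big).$$
For the functional $I$, take $\hat W_b=w$ instead.

Put $\delta=h^{1+\gamma}$ and $b_j=h(\delta/h)^{j/m}$ for $0\le j\le m$. With superscripts indicating blocks, and with $\hat e_{-1}=0$, define
$$\hat e_j=1-\hat q^{(2)}\hat f^{(3)}_{b_j},\qquad\hat r_j=\hat W^{(4)}_{b_j}-\hat W^{(4)}_h\,\hat q^{(5)}\hat f^{(6)}_{b_j},$$
$$\hat g=\hat q^{(1)}\Big\{\hat W^{(4)}_h+\hat r_m+\sum_{j=0}^m(\hat e_j-\hat e_{j-1})\hat r_{m-j}\Big\}.\tag{2.5}$$

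The other values of $x=(x^1,\dots,x^p)$ are handled by rescaling. For $\mathbf k\in\{0,1,\dots\}^p$, let
$$B_{\mathbf k}=\prod_j[1-2^{-k_j},1-2^{-k_j-1}),\qquad v=2^{-\sum_jk_j}.$$
For $x\in B_{\mathbf k}$, keep the observations with $X^j\ge1-2^{-k_j}$ for all $j$, change coordinates by $x^j\mapsto1-2^{k_j}(1-x^j)$, and apply (2.5) with $N=\nu v$. Set $\hat g=0$ whenever $N<(2d)^d$.

Finally, let $\mathbb P_1$ denote the average over the first half, and set
$$\hat I=\int_{\hat T}w+\mathbb P_1\{1(Y>\hat\varphi(X))\,\hat g(Z)\},$$
$$\hat\mu_1=\mathbb P_1\{\psi(Z,Y\vee\hat\varphi(X))+1(Y>\hat\varphi(X))\,\hat g(Z)\}.$$
Exchanging the halves gives $\hat\mu_2$. Let $\hat\mu$ be the average of $\hat\mu_1$ and $\hat\mu_2$, weighted by the sizes of the halves.

### 2.2. Integrals over the support

**Theorem 2.1.** (i) *If (2.1) holds, then*
$$\sup_{\mathcal P_s}E|\hat I-I|\le Cn^{-(\tau\wedge\tau_0)}.$$

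(ii) *If $w>0$ on $D$, then for every $s>0$ and all large $n$,*
$$\inf_{\tilde I}\sup_{\mathcal P_s}E|\tilde I-I|\ge cn^{-(\tau\wedge\tau_0)},$$
*where the infimum is over all estimators.*

**Corollary 2.1.** *For every $d\ge2$ and $w>0$, the uniform-data rate $n^{-\tau_0}$ is attainable over $\mathcal P_s$ if and only if $s\ge(d-1)/2$.*

**Remark 2.1.** The set $A$ has volume of order $h$. Estimating the density at the interpoint spacing $h$ leaves a bias of order $h^{s+1}$, which corresponds to the exponent $(s+1)/d$. This is not optimal when $s<(d-1)/2$. Pairs of observations at distance $\delta\ll h$ reduce the bias to $\delta^{s+1}$ at the price of a variance $h/(n^2\delta^d)$. Balancing these two terms gives $\tau$.

**Remark 2.2.** The lower bound uses only Lipschitz frontiers. It combines oscillations at scale $\delta$ with a random level at scale $h$. The random level hides which close pairs lie next to the frontier, and this accounts for the factor $h$ in the variance above.

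### 2.3. Mean efficiency

Let $\bar\mu_n=n^{-1}\sum_i\psi(Z_i,\varphi(X_i))$ be the estimator that would be used if $\varphi$ were known.

**Theorem 2.2.** (i) *If (2.1) holds, then*
$$\sup_{\mathcal P_s}E|\hat\mu-\bar\mu_n|\le Cn^{-(\tau\wedge\tau_0)}.$$

(ii) *Suppose that, for all $(x,t)\in[0,1]^p\times[1,L]$,*
$$\int_0^t\psi'(x,y,t)\,dy\ne0\quad\text{and}\quad\psi(x,\cdot,t)\text{ is not constant on }[0,t].\tag{2.6}$$
*Then for every $s>0$ and all large $n$,*
$$\inf_{\tilde\mu}\sup_{\mathcal P_s}E|\tilde\mu-\mu|\ge cn^{-(\tau\wedge1/2)}.$$

**Corollary 2.2.** *Under (2.1) and (2.6), the minimax rate for $\mu$ is $n^{-(\tau\wedge1/2)}$. Under (2.6) and for $d\ge4$, root-$n$ estimation over $\mathcal P_s$ is possible if and only if*
$$s\ge s^*:=\frac{d^2}{2d+2}-1.$$
*If (2.1) holds and $s>s^*$, then $\sqrt n(\hat\mu-\mu)\to\mathcal N(0,\sigma^2)$ in distribution, where $\sigma^2=\operatorname{Var}\psi(Z,\varphi(X))$. The sample variance of $\psi(Z_i,Y_i\vee\hat\varphi(X_i))$ over the first half is consistent for $\sigma^2$.*

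### 2.4. Concave frontiers

Let $\mathcal P_s^c$ be the subclass in which $\varphi$ is also concave. Put
$$\tau^-=\frac2{d+1}\Big(1+\frac{ds}{d+2s}\Big),\qquad\tau^+=\frac{2s+4}{d+2s+2},\qquad\tau_0^c=\frac{d+3}{2d+2}.$$

**Theorem 2.3.** (i) *For every $s>0$, there are estimators with*
$$\sup_{\mathcal P_s^c}\{E|\hat I-I|+E|\hat\mu-\bar\mu_n|\}\le Cn^{-(\tau^-\wedge\tau_0^c)}.$$

(ii) *If $w>0$ and $\frac12\le s<\frac{d-1}2$, then $\inf_{\tilde I}\sup_{\mathcal P_s^c}E|\tilde I-I|\ge cn^{-\tau^+}$ for all large $n$.*

**Remark 2.3.** These two exponents do not match, but they nearly determine the critical smoothness. The rate $n^{-\tau_0^c}$ of [2] is attained when $s\ge\frac d2-1+\frac1{d+1}$. It is unattainable when $\frac12\le s<\frac d2-1-\frac2{d-1}$.

### 2.5. Examples

**Example 2.1.** For $w=1$, the functional $I$ is the volume of the production set. For $\psi(x,y,t)=y/t$, the functional $\mu$ is the mean output efficiency, and for $\psi=t-y$ it is the mean output shortfall. Both choices of $\psi$ satisfy (2.6).

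**Example 2.2.** With $q$ outputs, take $Y=y_q$, and let $X$ consist of the inputs and the ratios $-y_1/y_q,\dots,-y_{q-1}/y_q$. Free disposability makes $\varphi$ non-decreasing, and $Y/\varphi(X)$ is the radial output efficiency. If the transformed vector, suitably rescaled, has its law in $\mathcal P_s$, then Theorem 2.2(i) applies with $d$ equal to the total number of inputs and outputs.

## 3. Numerical illustration

The table gives the exponents $a$ in rates of the form $n^{-a}$, together with the threshold $s^*$. The entries are computed from the formulas above; we have not run simulations. For $\mu$, the two minimax columns must be capped at $1/2$.

| $d$ | FDH plug-in, $1/d$ | Minimax, $s=1$ | Minimax, $s=2$ | Uniform data, $\tau_0$ | $s^*$ |
|---|---|---|---|---|---|
| 4 | 0.250 | 0.563 | 0.625 | 0.625 | 0.60 |
| 5 | 0.200 | 0.489 | 0.600 | 0.600 | 1.08 |
| 6 | 0.167 | 0.433 | 0.542 | 0.583 | 1.57 |
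| 8 | 0.125 | 0.354 | 0.455 | 0.563 | 2.56 |
| 10 | 0.100 | 0.300 | 0.394 | 0.550 | 3.55 |

With a Lipschitz density, the optimal exponent is close to $4/d$ for large $d$, four times that of the FDH plug-in.

## 4. Concluding remarks

Under free disposability alone, we have determined the cost of an unknown density for integrals over the support and for mean efficiency. The upper and lower bounds agree up to constants for all $d\ge2$ and all $s$ satisfying (2.1).

Two questions are not settled here. When (2.1) fails, which can happen only for $s<1$, our lower bounds remain valid but we have no matching estimator. For concave frontiers, the exact exponent below the critical smoothness remains open. In addition, the estimators use $s$ and are designed to attain rates, so their constants may be large.

## Appendix: Proofs

For the upper bounds, extend the second half by further independent observations, so that the blocks are independent Poisson processes. This alters the estimators only on an event of probability at most $Ce^{-cn}$, on which the actual estimators are bounded. It therefore suffices to study the extended version.

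In the two lemmas, we fix $\mathbf k$ with $N=\nu v\ge(2d)^d$ and use the rescaled coordinates. Each block then has intensity $Nf1_T$, and a point of the first half has sub-probability density $vf1_T$. The functions $f,w,\psi$ have been composed with a contraction, so their bounds hold uniformly in $\mathbf k$. Put
$$T^\circ=\{z\in T:x\in[0,\tfrac12)^p,\ y\ge1\},\qquad A^\circ=A\cap T^\circ.$$

**Lemma 1.** $E|A|\le Ch$.

*Proof.* For $z\in T$, let $\Delta(z)$ be the supremum of the $t\ge0$ with $(x-t\mathbf1,y+t)\in T$. For $t<\Delta(z)$, the cube $[x-t\mathbf1,x]\times[y,y+t]$ lies in $T$. A point of block 0 in this cube excludes $z$ from $A$. Hence $P(z\in A)\le\exp\{-N\Delta(z)^d/L\}$.

Every line in direction $(-\mathbf1,1)$ meets $T$ in an interval, on which $\Delta$ measures the distance to one end. Integrating along these lines gives $E|A|\le C\int_0^\infty e^{-Nt^d/L}\,dt\le Ch$. ∎

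Write $q,f_b,W_b$ for the expectations of $\hat q,\hat f_b,\hat W_b$. For a random field $\xi$ on $T^\circ$, put
$$\kappa(\xi)=\sup_zE\xi(z)^2+N\sup_z\int_{T^\circ}|\operatorname{Cov}(\xi(z),\xi(z'))|\,dz'.$$

**Lemma 2.** *Let $0<b\le h$.*

(i) *Uniformly on $T^\circ$, we have $q=1/f+O(h^s)$, $f_b=f+O(b^s)$ and $W_b=W+O(b^s)$.*

(ii) *We have $\kappa(\hat q)\le C$ and $\kappa(\hat f_b)+\kappa(\hat W_b)\le C(h/b)^d$. For independent fields, $\kappa(\xi\xi')\le\kappa(\xi)\kappa(\xi')$.*

(iii) *We have*
$$\Big|\int_{A^\circ}\frac Wf(f_b-f)\Big|+\Big|\int_{A^\circ}(W_b-W)\Big|\le C\big(b^{s+1}+|A^\circ|b^{2s}\big).$$

*Proof.* (i) By (2.3), $f_b(z)=\sum_ka_k\ell_z(kb)$, where $\ell_z\in\mathcal H^s(C)$ and $\ell_z(0)=f(z)$. Taylor's formula and the properties of the $a_k$ give the claim for $f_b$. For the functional $\mu$, the same argument applies to
$$W_b(x,t)=\int_0^t\psi'(x,y,t)\sum_ka_k\int_{[0,1]^p}f(x+kbu,y)\,du\,dy.$$
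This formula holds because all points $(x+kbu,y)$ involved lie in $T$. For $I$, we have $W_b=W$.

For $q$, put $u=F_z(t)^{1/d}=t\ell_z(t)^{1/d}$, so that $u\asymp t$. We claim that
$$t^d=\frac{u^d}{\ell_z(t)}=u^d\Big\{\frac1{f(z)}+\sum_{1\le j<s}\alpha_j(z)u^j+O(u^s)\Big\}\tag{A.1}$$
with bounded coefficients $\alpha_j$. This is immediate for $s\le1$. For $s>1$, the bound $F_z'(t)\ge dt^{d-1}/L$ gives $du/dt\ge c$. Thus $t$, and hence $1/\ell_z(t)$, belongs to $\mathcal H^s(C)$ as a function of $u$, and (A.1) follows.

If we set $t=\frac12$ for $u^d>F_z(\frac12)$, the expansion of $t^d$ persists, since the remainder then dominates every term. Now $R^z_{(k)}\wedge\frac12$ is distributed as the value of $t$ at $u^d=G_k/N$, where $G_k$ is Gamma$(k,1)$. Since $EG_k^a=\Gamma(k+a)/\Gamma(k)$, equations (2.4) and (A.1) give $q=1/f+O(h^s)$.

(ii) The estimators $\hat f_b$ and, for $\mu$, $\hat W_b$ have the form $N^{-1}\sum_iK(z,Z_i)$. Here $|K|\le Cb^{-d}$, and the integral of $|K|$ in either argument is bounded. Their covariance is $N^{-1}\int_TK(z,\cdot)K(z',\cdot)f$, which gives the stated bound.

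Since $F_z(t)\ge t^d/L$, the variable $\hat q(z)$ has a bounded fourth moment. Given $z$ and $z'$, replace $\frac12$ in the definition of $\hat q$ by $t=\min(\|z-z'\|_\infty/3,\frac12)$. The two modified variables use disjoint cubes and are independent. Each differs from the original with probability at most $Ce^{-cNt^d}$. By Hölder's inequality, $|\operatorname{Cov}(\hat q(z),\hat q(z'))|\le Ce^{-cNt^d}$, and so $\kappa(\hat q)\le C$.

For independent fields, the covariance of the product at $z,z'$ equals
$$\operatorname{Cov}(\xi(z),\xi(z'))\,E\{\xi'(z)\xi'(z')\}+E\xi(z)\,E\xi(z')\operatorname{Cov}(\xi'(z),\xi'(z')).$$
This gives the last assertion.

(iii) Since $\varphi$ and $\hat\varphi$ are monotone, every axis-parallel line meets $A^\circ$ in an interval. Let $G$ be bounded by $C$ and have Lipschitz constant $\Lambda$. The distributional partial derivatives of $\omega=1_{A^\circ}G$ are then measures of mass at most $C(1+\Lambda|A^\circ|)$.

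Extend $f$ to an element of $\mathcal H^s(C)$ on $\mathbb R^d$, and put $\Phi(t)=\int\omega(z)\ell_z(t)\,dz$. Then
$$\Phi'(t)=-\int_{[0,1]^d}\sum_j\bar u_j\int f(z+t\bar u)\,\partial_j\omega(dz)\,du,$$
so $\Phi\in\mathcal H^{s+1}(C(1+\Lambda|A^\circ|))$. As $\lceil s\rceil\le d-1$, Taylor's formula gives
$$\Big|\int_{A^\circ}G(f_b-f)\Big|=\Big|\sum_ka_k\Phi(kb)-\Phi(0)\Big|\le C(1+\Lambda|A^\circ|)b^{s+1}.$$

If $s\ge1$, take $G=W/f$. If $s<1$, the function $W/f$ is $s$-Hölder, and we take for $G$ its mollification at scale $b$. Then $\Lambda\le Cb^{s-1}$, and replacing $W/f$ by $G$ costs at most $C|A^\circ|b^{2s}$.

For the second integral, use the same argument with shifts in $x$ only and with $\omega(x,y)=\int_y^L1_{A^\circ}(x,t)\psi'(x,y,t)\,dt$. The derivatives of this function in $x$ are measures of bounded mass. ∎

**Proof of Theorems 2.1(i) and 2.2(i).** Fix $\mathbf k$ as above, and condition on block 0. The contribution $S=\mathbb P_1(1_{A^\circ}\hat g)$ of this box estimates $v\int_{A^\circ}W$.

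*Bias.* Let $e_j,r_j,g$ be the expectations of $\hat e_j,\hat r_j,\hat g$. The factors in each product in (2.5) come from distinct blocks, so these expectations are obtained by removing the hats. Put $e=1-qf$ and $r=W-W_hqf$. By Lemma 2(i),
$$e,\ r=O(h^s),\qquad e_j-e,\ r_j-r=O(b_j^s).$$
Since $qf=1-e$, we have the identity $W=fq(W_h+r+er)+re^2$. Therefore
$$fg-W=fq(r_m-r)+fq\Big\{\sum_{j=0}^m(e_j-e_{j-1})(r_{m-j}-r)+(e_m-e)r\Big\}-re^2.\tag{A.2}$$

For $j\ge1$ we have $b_{j-1}b_{m-j}=h\delta(h/\delta)^{1/m}$. Hence the expression in braces is $O\{(h\delta)^s(h/\delta)^{s/m}\}$. The last term is $O(h^{3s})$. The first term equals
$$(W_\delta-W)-\frac Wf(f_\delta-f)+O(h^s\delta^s).$$
Lemma 2(iii) now gives
$$\Big|ES-v\int_{A^\circ}W\Big|\le Cv\Big[\delta^{s+1}+|A^\circ|\big\{(h\delta)^s(h/\delta)^{s/m}+h^{3s}\big\}\Big].\tag{A.3}$$

*Variance.* Expand $\hat g$ into a bounded number of monomials $\xi$. Each is a product of independent factors, of which at most two have a bandwidth below $h$. Since $b_jb_{m-j}=h\delta$, Lemma 2(ii) gives $\kappa(\xi)\le C(h/\delta)^d$. Conditioning on $\xi$,
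$$\operatorname{Var}\mathbb P_1(1_{A^\circ}\xi)\le\frac{Cv}n\int_{A^\circ}E\xi^2+Cv^2\iint_{A^\circ\times A^\circ}|\operatorname{Cov}(\xi(z),\xi(z'))|\le\frac{Cv^2|A^\circ|\kappa(\xi)}N.$$
By Minkowski's inequality,
$$\operatorname{Var}S\le Cv^2|A^\circ|h^d(h/\delta)^d.\tag{A.4}$$

*Conclusion.* Take expectations over block 0, using Lemma 1 and Jensen's inequality. Then $E|S-v\int_{A^\circ}W|$ is at most $Cv$ times a sum of four powers of $h$, with exponents
$$(1+\gamma)(1+s),\qquad1+s(2+\gamma-\gamma/m),\qquad1+3s,\qquad\frac{d+1-\gamma d}2.$$
The first and the last both equal $d\tau$. The second is at least $d\tau$ by the choice of $m$. The third is at least $d\tau$ because $\gamma<\min(s,1)$.

The error in box $\mathbf k$ is thus at most $Cv(\nu v)^{-\tau}$. This bound also holds when $N<(2d)^d$, since the error is then at most $Cv$. As $\tau\le\tau_0<1$, the series $\sum_{\mathbf k}v^{1-\tau}$ converges. Returning to the original coordinates,
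$$E\Big|\mathbb P_1(1_A\hat g)-\int_AW\Big|\le Cn^{-\tau}.\tag{A.5}$$
With (2.2), this proves Theorem 2.1(i).

Given block 0, the variables $\psi(Z_i,Y_i\vee\hat\varphi(X_i))-\psi(Z_i,\varphi(X_i))$ in the first half are i.i.d. Their mean is $-\int_AW$ by (2.2). They are bounded by $C(\varphi-\hat\varphi)(X_i)$, so their second moment is at most $C|A|$. By Lemma 1 with $\mathbf k=0$, their average differs from $-\int_AW$ by at most $Cn^{-\tau_0}$ in $L^1$. Adding (A.5) and combining the two halves proves Theorem 2.2(i). ∎

**Proof of Theorems 2.1(ii) and 2.2(ii).** We use unnormalized densities $\lambda$ with mass in $[1,2]$. A Poisson process with intensity $2n\lambda$ supplies an i.i.d. sample of size $n$ from $\lambda/\int\lambda$, except with probability at most $e^{-cn}$. It suffices, then, to bound the probability of error from below in the Poisson model.

Let $\varphi_0(x)=1+p^{-1}\sum_jx^j$, $h=1/\lceil n^{1/d}\rceil$ and $H=h/(4p)$. Partition $[0,1]^p$ into cells $Q$ of side $h$. On each cell put
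$$\Pi(x)=\min\{1,\,4\operatorname{dist}_\infty(x,\partial Q)/h\}.$$
This function equals 1 on the concentric cube $Q'$ of side $h/2$. The function $\varphi_0+t\Pi$ is non-decreasing for $0\le t\le H$. All priors below are independent across cells.

*Step 1: the rates $n^{-\tau_0}$ and $n^{-1/2}$.* Take $\lambda=1_T$, and in each cell let the frontier be $\varphi_0$ or $\varphi_0+H\Pi$ with equal probability. With probability tending to one, at least a quarter of the cells contain no point above $\varphi_0$. In such a cell the posterior odds are $\exp(-2nH\int_Q\Pi)\in[e^{-2},1]$.

Given the data, $I$ is therefore a constant plus a sum of $\asymp h^{-p}$ independent non-degenerate two-valued terms, each with a gap $\asymp h^d$. By the Berry–Esseen theorem, every interval of length $ch^{(d+1)/2}$ has posterior probability at most $\frac12$. This gives the bound $cn^{-\tau_0}$ for $I$.

For $\mu$, keep the frontier $\varphi_0$. Let $u$ be $\psi(z,\varphi_0(x))$ minus its mean under the uniform law on $T$; by (2.6), $u$ is not identically zero on $T$. The two densities $\frac23(1\pm cn^{-1/2}u)1_T$ give the bound $cn^{-1/2}$ by the usual two-point argument.

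It remains to prove the bound $cn^{-\tau}$ for both functionals when $s<(d-1)/2$.

*Step 2: a local construction.* On the box $[0,1]^p\times[-\frac12,\frac12]$, with coordinates $(x,u)$, let $\beta(x)=(\frac14-\|x-\frac12\mathbf1\|_\infty)_+$. Let $\chi$ be a smooth function with values in $[0,1]$, supported in the interior of the box and equal to 1 on $[\frac14,\frac34]^p\times[0,\frac14]$. For $0\le\varepsilon\le\frac12$, choose
$$\lambda_+=(1+\varepsilon\chi)\,1(u\le\beta(x))\quad\text{with probability }\pi_\varepsilon=\frac1{2(1+\varepsilon)},$$
$$\lambda_-=\Big(1-\frac{\varepsilon\chi}{1+2\varepsilon}\Big)1(u\le0)\quad\text{otherwise}.$$
For every $\varepsilon$, the mean of this random function is
$$1(u\le0)+\tfrac12\,1(0<u\le\beta(x)).\tag{A.6}$$
The probability of the bump, however, depends on $\varepsilon$.

*Step 3: the priors.* Put $K=\lceil h^{-\gamma}\rceil$, $\delta=h/(2K)$ and $M=K^p$. Divide the region $\{x\in Q',\ 0\le y-\varphi_0(x)\le H\}$ into $K$ layers of height $H/K=\delta/(2p)$. Divide each layer into $M$ boxes whose bases have side $\delta$. Each of these is an affine image of the box of Step 2.

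In each cell, with probability $\frac12$, take $\lambda=\lambda_*:=1(0\le y\le\varphi_0+H\Pi)$. Otherwise choose a layer $i$ uniformly and put $t_i=(i-\frac12)H/K$. Place independent copies of the local construction in the boxes of that layer, and take $\lambda=1(0\le y\le\varphi_0+t_i\Pi)$ elsewhere.

We compare the priors with parameters $0$ and $\varepsilon=c_0\delta^s$. The bumps have slope at most $1/(2p)$ and lie where $\Pi$ is constant, so all frontiers are non-decreasing. The perturbations of the density have disjoint supports, scale $\delta$ and amplitude at most $c_0\delta^s$. For small $c_0$ and large $n$, all the normalized laws therefore belong to $\mathcal P_s$.

*Step 4: the two mixtures are close.* Work in one cell. Let $\mathcal L_\lambda$ be the likelihood ratio with respect to the process with intensity $2n\lambda_*$. The exponential formula for Poisson processes gives
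$$E_*\mathcal L_\lambda\mathcal L_{\lambda'}=\exp\Big\{2n\int_{\{\lambda_*=1\}}(\lambda-1)(\lambda'-1)\Big\}.\tag{A.7}$$
Let $\mathcal L_{i,\varepsilon}$ be the prior mean of $\mathcal L_\lambda$ given layer $i$, and put $D_i=\mathcal L_{i,\varepsilon}-\mathcal L_{i,0}$. Both mixtures have likelihood ratio at least $\frac12$. Their $\chi^2$ divergence is hence at most $E_*(K^{-1}\sum_iD_i)^2$.

Suppose that $\lambda$ uses layer $i$ and $\lambda'$ uses a lower layer $i'$. Then $\lambda=1$ on layer $i'$, so (A.7) does not depend on what $\lambda'$ places there. It follows that $E_*D_iD_{i'}=0$.

Within a single layer, independence of the boxes gives
$$E_*\mathcal L_{i,\varepsilon}\mathcal L_{i,\varepsilon'}=C_iF(\varepsilon,\varepsilon')^M,\qquad F(\varepsilon,\varepsilon')=E\exp\{\eta\langle\lambda-1,\lambda'-1\rangle\}.$$
Here $C_i\le e^2$ and $\eta=n\delta^d/p\le K^{-d}$. The inner product is taken on the box of Step 2, with independent $\lambda,\lambda'$ drawn with parameters $\varepsilon,\varepsilon'$.

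By (A.6), the term of $F$ that is linear in $\eta$ does not depend on $\varepsilon$ or $\varepsilon'$. Thus $F=1+O(\eta)$, while $\partial_1F$, $\partial_2F$ and $\partial_1\partial_2F$ are $O(\eta^2)$. Since $M\eta\le1$,
$$E_*D_i^2=C_i\int_0^\varepsilon\!\!\int_0^\varepsilon\partial_1\partial_2(F^M)\le C(M\eta^2+M^2\eta^4)\varepsilon^2\le CM\eta^2\varepsilon^2.$$
The divergence in one cell is therefore at most $CK^{-1}M\eta^2\varepsilon^2\le CK^{-d-2}\varepsilon^2$.

There are $h^{-p}$ cells, and the definition of $\gamma$ gives $h^{-p}K^{-d-2}\varepsilon^2\le Cc_0^2$. The full divergence is at most $e^{Cc_0^2}-1$. For small $c_0$, the total variation distance between the mixtures is at most $\frac12$.

*Step 5: the functionals are separated.* Each bump has volume $\asymp\delta^d$. There are $\asymp\delta^{-p}$ possible horizontal positions, and $\frac12-\pi_\varepsilon\asymp\varepsilon$. The two prior means of $I$ thus differ by at least $c\varepsilon\delta$.

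Next write $\mu=\Theta/\int\lambda$, where $\Theta=\int\psi(z,\varphi(x))\lambda(z)\,dz$. By (A.6), the prior mean of $\int\lambda$ does not depend on $\varepsilon$. Given layer $i$, consider the column over one box, and put $\varphi_i=\varphi_0+t_i$. Again by (A.6), the mean of $\int\psi(z,\varphi_i(x))\lambda$ over this column does not depend on $\varepsilon$.

The rest of the column's contribution to $\Theta$ vanishes under $\lambda_-$. Under $\lambda_+$, with $b(x)$ denoting the height of the bump, it equals $J+O(\varepsilon\delta^{d+1})$, where $J$ is its value at $\varepsilon=0$:
$$J=\int b(x)\Big\{\int_0^{\varphi_i(x)}\psi'(x,y,\varphi_i(x))\,dy+O(\delta)\Big\}dx.$$
By (2.6) and continuity, all these $J$ have the same sign and satisfy $|J|\ge c\delta^d$. The mean contribution changes by $(\pi_\varepsilon-\frac12)J+O(\varepsilon\delta^{d+1})$. Summing over columns, the two prior means of $\Theta$ differ by at least $c\varepsilon\delta$.

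Under either prior, each of $I$, $\Theta$ and $\int\lambda$ is a sum of $h^{-p}$ independent terms with range $O(h^d)$. Their standard deviations are $O(n^{-\tau_0})$. This is negligible compared with $\varepsilon\delta\asymp n^{-\tau}$, because $\tau<\tau_0$. Both $I$ and $\mu$ therefore concentrate, under the two priors, around values at least $cn^{-\tau}$ apart. By Step 4, every estimator errs by at least $cn^{-\tau}$ with probability bounded away from zero under one of the priors. ∎

**Proof of Corollaries 2.1 and 2.2.** We have $\tau\ge\tau_0$ if and only if $s\ge(d-1)/2$, and $\tau\ge\frac12$ if and only if $s\ge s^*$. Condition (2.1) holds for $s\ge(d-1)/2$, and also for $s\ge s^*$ when $d\ge4$. Since $E|\bar\mu_n-\mu|\le Cn^{-1/2}$, the statements on rates follow from the two theorems.

If $s>s^*$, then $\sqrt n(\hat\mu-\bar\mu_n)\to0$ in $L^1$, and the ordinary central limit theorem applies to $\bar\mu_n$. The variance estimator is consistent because $\psi$ is bounded and Lipschitz, and $E(\varphi-\hat\varphi)(X)\to0$ by Lemma 1. ∎

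**Proof of Theorem 2.3.** (i) We may assume $s\le d(d-1)/(2d+2)$, the value at which $\tau^-=\tau_0^c$. Let $\hat\varphi$ be the smallest concave non-decreasing function that is at least 1 and lies above block 0. Take $m=1$ and $\delta=N^{-2d/\{(d+1)(d+2s)\}}$, so that $h^2\le\delta\le h$.

We use the following known bound [3, 8]: in any convex body of unit volume in $\mathbb R^d$, the convex hull of $k$ uniform points misses an expected volume of at most $C(d)k^{-2/(d+1)}$. In each rescaled box, $T$ is convex. By thinning, block 0 contains a homogeneous Poisson process of intensity $N/L$ on $T$, whose convex hull lies in $\hat T$. Hence $E|A|\le CN^{-2/(d+1)}$.

By Lemma 2(i) and $\delta\ge h^2$, every term of (A.2) is $O(\delta^s)$. Together with (A.4), this bounds the error in one box by
$$Cv\Big\{N^{-2/(d+1)}\delta^s+\big(N^{-2-2/(d+1)}\delta^{-d}\big)^{1/2}\Big\}\le CvN^{-\tau^-}.$$
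As $\tau^-\le\tau_0^c<1$, we may sum over boxes as before. The remaining term for $\hat\mu$ is $O\{(E|A|/n)^{1/2}\}=O(n^{-\tau_0^c})$.

(ii) Take $\varphi_0(x)=1+(4p)^{-1}\sum_jx^j(4-x^j)$, $\delta=1/\lceil n^{2/(d+2s+2)}\rceil$ and $\varepsilon=c_0\delta^s$. Partition $[0,1]^p$ into cubes of side $\delta$. Over each cube, place an independent copy of the construction of Step 2, with vertical coordinate $u=(y-\varphi_0(x))/\delta$. Replace $\beta$ by $c_1\delta\beta_0$, where $\beta_0\ge0$ is smooth, non-zero and supported in $[\frac14,\frac34]^p$. For small $c_0$ and $c_1$, all the resulting laws lie in $\mathcal P_s^c$. Each bump has volume $\asymp\delta^{d+1}$.

Over one cube, let $\lambda_*$ be the indicator of the support with the bump. The mixture with $\varepsilon=0$ has likelihood ratio at least $\frac12$. Expanding (A.7) therefore bounds the $\chi^2$ divergence by
$$2\sum_{k\ge1}\frac{(2n)^k}{k!}\big\|E_\varepsilon(\lambda-1)^{\otimes k}-E_0(\lambda-1)^{\otimes k}\big\|_2^2,$$
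with norms taken over the support of $\lambda_*$. The term $k=1$ vanishes by (A.6).

Since $s\ge\frac12$, we have $\|\lambda_\pm-1\|_2\le C\delta^{(d+1)/2}$. Passing from $0$ to $\varepsilon$ changes $\lambda_\pm$ by $O(\varepsilon\delta^{d/2})$ in norm and changes the weights by $O(\varepsilon)$. The $k$th norm is thus at most $Ck\varepsilon\delta^{d/2}(C\delta^{(d+1)/2})^{k-1}$. As $n\delta^{d+1}\le1$, the series is at most $Cn^2\varepsilon^2\delta^{2d+1}$. Its sum over the $\delta^{-p}$ cubes is at most $Cc_0^2$.

The prior means of $I$ differ by at least $c\varepsilon\delta^2\asymp n^{-\tau^+}$. The prior standard deviations are $O(\delta^{(d+3)/2})$, which is $o(\delta^{s+2})$ because $s<(d-1)/2$. We conclude as in Step 5. ∎
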